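\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{rem}[example]{Remark}

\numberwithin{equation}{section}

\newcommand{\fol}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\On}{\mathrm{O}}
\DeclareMathOperator{\conj}{conj}

\begin{document}

\title[Fundamental groups of leaves]{Singular Riemannian foliations and fundamental groups of leaves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Galaz-Garcia and Radeschi: the fundamental group of a generic leaf of a closed singular Riemannian foliation on a compact, simply connected manifold is the product of an abelian group and a finite $2$-step nilpotent $2$-group. The proof needs only the local structure of the foliation and general position. It makes no use of the leaf space.
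\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The orbits of a compact Lie group action are homogeneous spaces, and Lie theory places strong restrictions on their topology. The leaves of a singular Riemannian foliation need not be homogeneous, and products show that any closed manifold can be a leaf. Galaz-Garcia and Radeschi \cite{GGR} discovered that strong restrictions reappear when the ambient manifold is simply connected. Their theorem is the basis of their study of foliations with aspherical leaves, and of later work on the topology of leaves (cf.~\cite{MR,KR}).

The purpose of this note is to prove that theorem in an elementary way. Call a leaf \emph{principal} if it has maximal dimension and trivial holonomy.

\begin{theorem}[cf.~{\cite[Theorem~A]{GGR}}]
\label{T:main}
Let $M$ be a compact, simply connected Riemannian manifold with a closed singular Riemannian foliation $\fol$. Then every principal leaf $L$ satisfies
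\[
\pi_1(L)\cong A\times K_2,
\]
with $A$ abelian and $K_2$ a finite $2$-group of nilpotency class at most $2$. More generally, for every leaf $L$ of maximal dimension, the kernel of the holonomy representation of $\pi_1(L)$ has this form.
\end{theorem}

The statement in \cite{GGR} speaks of \emph{regular} leaves. The leaves treated in its proof are the principal ones, and this is how the theorem is quoted in \cite{KR}. For the other leaves of maximal dimension, the conclusion can fail for the whole fundamental group (see Example~\ref{E:exceptional}).

The proof in \cite{GGR}, on which \cite{KR} also relies, studies the map $\pi_1(L)\to\pi_1(M_0)$, where $M_0$ is the regular stratum. The Molino bundle and the Borel construction produce a homotopy fibration $L\to M_0\to B$ over Haefliger's classifying space of the orbifold $M_0/\fol$. The map is onto by Lytchak's theorem that $\pi_1(B)=1$ \cite[Corollary~5.3]{Ly}, and its kernel is shown to be central by means of an action of the loop space of $B$.

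We use none of these constructions, and we never examine the kernel or the image of this map. Instead we work with automorphisms. Leafwise loops without holonomy can be carried along any path in $M_0$, and carrying them around a loop $g$ in $L$ conjugates them by $g$. Filling $g$ with a disk in $M$ writes this conjugation as a product of conjugations by small circles around singular strata. Hence $g$ is a product of such circles and a central element. The algebra then reduces to the remark that all squares are central.

Several ingredients come from earlier work. The circles around strata of codimension $2$, the fact that conjugation can only reverse them, and the resulting elements of order $4$ all appear in \cite[Section~4]{GGR}. The general position argument is used there and, before that, in \cite[Section~5]{Ly}. The transport of loops is an elementary form of the idea that the holonomy covers of the leaves of a Riemannian foliation fit together into a bundle (cf.~\cite{Wi}). For a fibration it is the classical action of the fundamental group of the total space on that of the fiber, whose analogue for higher homotopy groups is used in \cite[Section~3]{KR}.

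\bigskip
Section~\ref{S:prelim} states the standard local facts that we need, and Section~\ref{S:proof} contains the proof of Theorem~\ref{T:main}. Paths are concatenated from left to right, and we use the same letter for a loop and its homotopy class.

\section{Preliminaries}
\label{S:prelim}

In this section $(M,\fol)$ is a closed singular Riemannian foliation on a compact, connected manifold, which need not be simply connected. Thus $\fol$ is a partition of $M$ into compact connected submanifolds, the \emph{leaves}, such that the smooth vector fields tangent to the leaves span their tangent spaces, and a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. We write $L_x$ for the leaf through $x$.

\subsection{Strata}
\label{SS:strata}
The \emph{strata} are the components of the sets $\{x:\dim L_x=d\}$. They are embedded submanifolds. The leaves of maximal dimension form an open and dense stratum $M_0$. The remaining strata are called \emph{singular} and have codimension at least $2$ (see \cite[Section~6.2]{Mo}).

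\subsection{Tubes and slices}
\label{SS:slices}
Let $x$ be a point of a stratum $\Sigma$, let $P=L_x$, and let $p:U\to P$ be the foot-point projection of a thin distance tube around $P$. The exponential map identifies the \emph{slice} $S=p^{-1}(x)$ with a ball around $0$ in the normal space $\nu_xP$. We use two facts (see \cite[Lemmas~6.1, 6.2 and Propositions~6.3, 6.5]{Mo}).
\begin{enumerate}
\item The tube $U$ is a union of leaves. For each leaf $L\subseteq U$, the map $p:L\to P$ is a submersion, hence a fiber bundle by compactness.
\item The components of the fibers $L\cap S$ are leaves of a singular Riemannian foliation $\fol_x$ of the Euclidean space $\nu_xP$. The point leaves of $\fol_x$ form the linear subspace $V=\nu_xP\cap T_x\Sigma$, and $S\cap V=S\cap\Sigma$.
\end{enumerate}
Since $P\subseteq\Sigma$, the codimension of $V$ in $\nu_xP$ is that of $\Sigma$ in $M$.

\subsection{Holonomy}
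\label{SS:holonomy}
Suppose now that $x\in M_0$. Then the maps $L\to P$ are finite coverings, and lifting loops to them defines the \emph{holonomy representation} $\pi_1(P,x)\to\On(\nu_xP)$. Its image $\Gamma$ is a linear group with finite orbits, so it is finite. We denote its kernel by
\[
G_x\subseteq\pi_1(L_x,x).
\]
This is the fundamental group of a compact manifold, the \emph{holonomy cover} $\hat P$ of $P$, and is therefore finitely generated.

By the local Reeb stability theorem \cite[Section~2.3]{MM}, the leaf $P$ has arbitrarily small open neighborhoods in $M_0$ of the form
\begin{equation}
\label{E:Reeb}
U=(\hat P\times D)/\Gamma,
\end{equation}
where $D\subseteq\nu_xP$ is a ball around $0$, the group $\Gamma$ acts diagonally, and the images of the sets $\hat P\times\{v\}$ are leaves of $\fol$. We call these \emph{Reeb neighborhoods}. The leaf corresponding to $v$ is $\hat P/\Gamma_v$. A nontrivial linear map is not the identity near $v$, so this leaf has holonomy group $\Gamma_v$ and holonomy cover $\hat P\times\{v\}$. In particular, it is principal for $v$ outside finitely many proper subspaces, and the union of the principal leaves is dense in $M$.

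\section{The fundamental group of a principal leaf}
\label{S:proof}

\subsection*{Proof of Theorem~\ref{T:main}}
Call an element $s$ of a group $G$ \emph{semicentral} if
\[
gsg^{-1}\in\{s,s^{-1}\}\qquad\text{for all } g\in G.
\]
Central elements are semicentral, and isomorphisms preserve semicentrality. Write $\conj(g)$ for the automorphism $h\mapsto ghg^{-1}$. The proof has three independent steps.

\begin{itemize}
\medskip
\item[\emph{Step 1:}] Each path $c$ in $M_0$ from $x$ to $y$ induces an isomorphism $T_c:G_y\to G_x$, depending only on the homotopy class of $c$ in $M_0$ with fixed endpoints. Moreover, $T_{cc'}=T_cT_{c'}$, and $T_g=\conj(g)$ for $g\in G_x$.
\medskip
\item[\emph{Step 2:}] Every element of $\pi_1(M_0,x)$ is a product of elements $ckc^{-1}$, where $c$ is a path in $M_0$ from $x$ to a point $y$ of a principal leaf, and $k$ is semicentral in $\pi_1(L_y,y)=G_y$.
\medskip
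\item[\emph{Step 3:}] A group generated by finitely many semicentral elements has the form $A\times K_2$ of Theorem~\ref{T:main}.
\medskip
\end{itemize}

Granting these, fix $x\in M_0$ and $g\in G_x$. By Step~2, the loop $g$ is homotopic in $M_0$ to a product $\prod_{i=1}^n c_ik_ic_i^{-1}$. The elements $s_i=T_{c_i}(k_i)$ are semicentral in $G_x$, and Step~1 gives the following identity between automorphisms of $G_x$:
\[
\conj(g)=T_g=\prod_{i=1}^n T_{c_i}\conj(k_i)\,T_{c_i}^{-1}=\conj(s_1\cdots s_n).
\]
Hence $g=s_1\cdots s_nz$ with $z$ central in $G_x$. Thus $G_x$ is generated by semicentral elements, and finitely many suffice because $G_x$ is finitely generated. Step~3 now yields the theorem.

\bigskip
\noindent\textit{Proof of Step 1.}
Let $U$ be a Reeb neighborhood as in \eqref{E:Reeb}, let $y\in U$, and let $\hat y\in\hat P\times\{v\}$ be a lift of $y$. Recall that $\hat P\times\{v\}$ is the holonomy cover of $L_y$. Since $D$ is contractible, the inclusion $L_y\subseteq U$ maps $G_y$ isomorphically onto the subgroup
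\[
\pi_1(\hat P\times D,\hat y)\subseteq\pi_1(U,y).
\]
A path $c$ in $U$ from $x$ to $y$ lifts to the covering $\hat P\times D$. Therefore the change of base point $\pi_1(U,y)\to\pi_1(U,x)$, $h\mapsto chc^{-1}$, restricts to an isomorphism $T_c:G_y\to G_x$. For paths and homotopies within $U$, all the required properties follow from this formula. This includes $T_g=\conj(g)$, because $U$ contains the whole leaf $L_x$.

The map $T_c$ does not depend on $U$. For nested Reeb neighborhoods this holds because change of base point commutes with inclusions. If $c$ lies in two arbitrary ones, their intersection is an open union of leaves, so we can cut $c$ into pieces, each lying in a Reeb neighborhood contained in both.

For a general path $c$ in $M_0$, cut $c$ into pieces lying in Reeb neighborhoods and compose the corresponding isomorphisms. Two subdivisions have a common refinement, so the result $T_c$ is well defined. It is homotopy invariant because a homotopy can be cut into small squares, each mapped into a Reeb neighborhood.

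\bigskip
\noindent\textit{Proof of Step 2.}
Let $q$ be a point of a stratum $\Sigma$ of codimension $2$, and take $P$, $U$, $S$ and $V$ at $q$ as in Section~\ref{SS:slices}, so that $\nu_qP=V\oplus\RR^2$. Lines issuing from a point leaf are orthogonal to all the leaves they meet. Hence each leaf of $\fol_q$ has constant distance from every point of $V$, and so lies in a set
\[
\{v\}\times\{w\in\RR^2:|w|=r\}.
\]
A leaf in $S\setminus V$ is a closed manifold of positive dimension, so it is the whole of such a circle. It follows that all leaves of $\fol$ in $U\setminus\Sigma$ have dimension $\dim P+1$. As $M_0$ is dense, we get
\begin{equation}
\label{E:isolated}
U\setminus\Sigma\subseteq M_0.
\end{equation}

A \emph{meridian} at $q$ is the boundary of a small disk transverse to $\Sigma$ at $q$. Up to orientation, all meridians at $q$ and all the circles above are freely homotopic in $U\setminus\Sigma$. By density, $U$ contains a principal leaf $L$. The fiber $L\cap S$ of the bundle $p:L\to P$ is a union of these circles. Let $k$ be a loop, based at a point $y$, that runs once around one of them.

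We claim that $k$ is semicentral in $\pi_1(L,y)$. Let $g:[0,1]\to L$ be a loop at $y$. The pull-back of $L\to P$ along $p\circ g$ is a trivial bundle over $[0,1]$. So there is a continuous family of loops $k_t$ in $L$, with $k_0=k$, such that $k_t$ is based at $g(t)$ and runs once around the fiber component through $g(t)$. The loops $k_1$ and $k$ run around the same circle, whence $g^{-1}kg=k_1=k^{\pm1}$ in $\pi_1(L,y)$. This proves the claim. Thus every meridian is freely homotopic in $M_0$ to a semicentral loop of a principal leaf.

Now let $\gamma$ be a smooth loop in $M_0$ based at $x$. As $\pi_1(M)=1$, it extends to a smooth map $f$ from the closed $2$-disk to $M$, which we may take transverse to all singular strata. Then $f$ misses the strata of codimension at least $3$. The set $f^{-1}(M\setminus M_0)$ is compact, and it is discrete by transversality and \eqref{E:isolated}, so it is finite. Removing small disks around its points expresses $\gamma$, in $\pi_1(M_0,x)$, as a possibly empty product of loops freely homotopic to meridians. By the preceding paragraph, each factor has the required form $ckc^{-1}$.

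\bigskip
\noindent\textit{Proof of Step 3.}
Let $G$ be generated by finitely many semicentral elements. Each $g\in G$ fixes or inverts each generator under conjugation, so $g^2$ is central. Hence $G/Z(G)$ has exponent at most $2$ and is abelian; that is, $G$ has nilpotency class at most $2$. If a generator $s$ is not central, then some $g$ inverts it, and
\[
s^2=gs^2g^{-1}=s^{-2}.
\]
In this case $\langle s\rangle$ is a normal subgroup of order dividing $4$.

The central generators generate a finitely generated abelian group. Write it as $A\times C$, where $C$ is a finite $2$-group and $A$ has no element of order $2$. Let $K_2$ be the product of $C$ and the subgroups $\langle s\rangle$, for $s$ a noncentral generator. As a product of finitely many finite normal $2$-subgroups, $K_2$ is a finite $2$-group, and its class is at most that of $G$. Finally, $G=AK_2$, the subgroup $A$ is central, and $A\cap K_2=\{1\}$. Therefore $G=A\times K_2$. \hfill$\square$

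\bigskip
We end by showing that holonomy cannot be ignored in Theorem~\ref{T:main}.

\begin{example}
\label{E:exceptional}
Let $\SO(3)$ act on the space of harmonic homogeneous cubic polynomials on $\RR^3$, and consider the orbit foliation of the invariant round sphere $\sphere^6$ through $x_1x_2x_3$. A rotation fixing this polynomial permutes the coordinate planes, so it is a signed permutation matrix. The product of its signs must be $1$, and then the permutation must be even. The isotropy group is thus the tetrahedral group, isomorphic to the alternating group on four letters. The orbit has the maximal dimension $3$, and its fundamental group maps onto the tetrahedral group, which is not nilpotent. So this fundamental group is not of the form $A\times K_2$.
\end{example}

\begin{rem}
The compactness of $M$ entered only through the compactness of the leaves. Theorem~\ref{T:main} therefore holds, with the same proof, for singular Riemannian foliations with compact leaves on complete, simply connected manifolds.
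\end{rem}

\end{document}
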